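\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\wE}{\widetilde{E}}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\done}{$\square$\medskip}
\newcommand{\claim}[1]{\medskip\noindent\textsc{Claim}. \textit{#1}\medskip}

\begin{document}

\begin{center}
\textbf{\large ON THE MINIMAL GENUS SEIFERT SURFACES\\ OF AN ALTERNATING LINK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

For a link $L$ in $\mathbb{S}^3$, Kakimizu's complex records the isotopy classes of minimal genus Seifert surfaces and which of them can be made disjoint. We determine this complex for every prime non-split alternating link, and for every hyperbolic link with a homogeneous diagram. The surfaces correspond to the integer points of a convex polytope whose inequalities are read from the diagram, in the alternating case by a local rule running in polynomial time. As one application, we recognise from the Seifert graph which of these links have a unique minimal genus Seifert surface.\\

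\noindent\textsc{Keywords}: alternating link; homogeneous link; Seifert surface; Kakimizu complex.

\section{Introduction}

Let $L$ be an oriented non-split link in $\mathbb{S}^3$, with exterior $E$. By a {\em Seifert surface} we mean a compact, connected and oriented surface bounded by $L$. We regard it as properly embedded in $E$, and consider it up to ambient isotopy of $E$. The {\em Kakimizu complex} $\MS(L)$ is the flag complex with a vertex for each class of minimal genus Seifert surfaces, two vertices being adjacent when they have disjoint representatives. It is connected \cite{ST,K1} and contractible \cite{PS}, and its maximal simplices all have the same dimension \cite{AZ}. For a hyperbolic knot of genus $g$, Sakuma and Shackleton \cite{SS} bounded its diameter by a quadratic function of $g$, and Chen and Shen \cite{CS} have improved the bound to $6g-4$.

These results do not say what the surfaces of a given link are. That is known for $2$-bridge links \cite{HT}, special arborescent links \cite{Sa}, prime knots of at most $10$ crossings \cite{Ko,K2} and alternating knots of $11$ crossings \cite{N}. It is also known for prime {\em special} alternating links, by a theorem announced by Hirasawa and Sakuma \cite{HS} and proved in full by Banks \cite{B2}. In that case every minimal genus surface comes from Seifert's algorithm applied to some alternating diagram. Hirasawa and Sakuma showed that this fails for other alternating links. The general alternating case, which is the goal named in \cite{B2}, has remained open, and we settle it here.

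The {\em Seifert graph} $\Gamma$ of a diagram $D$ of $L$ has a vertex for each Seifert circle and an edge for each crossing. Following Cromwell \cite{C}, $D$ is {\em homogeneous} if in each block of $\Gamma$ all crossings have the same sign. Alternating diagrams and positive diagrams are homogeneous. We call the set of all crossings joining a given pair of circles a {\em family}, and write $\overline\Gamma$ for the simple graph with one edge for each family. An {\em atom} of $D$ is an induced subgraph of $\overline\Gamma$ that is maximal subject to the following: it is connected, it contains a cycle, and it stays connected when any vertex, or the two ends of any edge, are deleted.

Let $\Sigma$ be the surface given by Seifert's algorithm. In Section 2 we number the atoms from $1$ to $n$ and write down a subsurface $Q_i\subset\Sigma$ for each. We also write down a homeomorphism $\varphi$ of $\Sigma$, a product of torus link monodromies with one factor for each family. For $i\neq j$, put
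$$t_{ij}=\min\{k:\ \varphi^k(Q_i)\text{ cannot be isotoped off }Q_j\},$$
where $k$ ranges over the integers $k\geq0$ if $i<j$, and $k\geq1$ if $i>j$. The minimum of the empty set is $\infty$. Our first result is the classification.

\begin{thm}\label{main}
Suppose that $D$ is a homogeneous diagram, with $n\geq1$ atoms, of a hyperbolic link $L$. Then, the isotopy classes of minimal genus Seifert surfaces for $L$ correspond bijectively to the vectors $x\in\Z^n$ satisfying
$$x_j-x_i\leq t_{ij}\qquad\text{for all }i\neq j,$$
taken up to adding a multiple of $(1,\ldots,1)$. Two classes have disjoint representatives if and only if they correspond to vectors $x$ and $y$ with $y-x\in\{0,1\}^n$.
\end{thm}

If there are no atoms then $L$ is fibred, and $\MS(L)$ is a point. By Menasco \cite{M}, a prime non-split alternating link is hyperbolic unless it is a $(2,k)$ torus link, and then too $\MS(L)$ is a point \cite{HT}. Thus Theorem \ref{main} completes the classification for prime non-split alternating links. Connected sums are described in terms of their summands in \cite{B1}. We do not treat the other non-hyperbolic homogeneous links.

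For an alternating diagram one can dispense with curves on surfaces altogether.

\begin{thm}\label{alt}
Suppose that $D$ is a connected alternating diagram. Then, the numbers $t_{ij}$ are given by the substitution rule on pairs of crossings stated in Proposition \ref{rule}. In particular, they can be computed in time polynomial in the number of crossings.
\end{thm}

Some features of the complex need no computation at all. The following extends the theorem of \cite{HS,B2} that $\MS(L)$ is a ball when $L$ is prime and special alternating.

\begin{cor}\label{ball}
Under the hypotheses of Theorem \ref{main}, $\MS(L)$ triangulates a convex polytope of dimension $n-1$. A hyperbolic link with a homogeneous diagram $D$ has a unique minimal genus Seifert surface if and only if $D$ has at most one atom.
\end{cor}

Tsutsumi \cite{Ts} found hyperbolic knots of fixed genus with arbitrarily many minimal genus Seifert surfaces. This cannot happen among alternating or positive knots.

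\begin{cor}\label{count}
A hyperbolic homogeneous knot of genus $g$ has at most $(6g-3)^{2g-1}$ minimal genus Seifert surfaces.
\end{cor}

The homeomorphism $\varphi$ matters even in small examples.

\begin{prop}\label{example}
There is a hyperbolic link of genus $1$, with an alternating diagram having $10$ crossings and two atoms, whose Kakimizu complex is a path with four vertices.
\end{prop}

The proof of Theorem \ref{main} presents $E$ as the mapping torus of $\varphi$ with one rigid handlebody inserted for each atom. Every minimal genus surface avoids these handlebodies, and is determined by its position relative to them. Several ingredients come from earlier work. The behaviour of complements under Murasugi sum is due to Gabai \cite{G}. Cutting and pasting in the infinite cyclic cover is the method of \cite{ST,K1,PS}, and is viewed as a lattice operation in \cite{H}. The handlebodies are guts in the sense of Agol and Zhang \cite{AZ}, who also suggested studying $\MS(L)$ by exchanging their order. The legal turns of Section 5 are borrowed from the theory of train tracks.

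The paper is arranged as follows. In Section 2 we define $Q_i$ and $\varphi$ and describe $E$. In Section 3 we study the handlebody of a single atom. In Section 4 we prove Theorem \ref{main}, and then Corollaries \ref{ball} and \ref{count}. In Section 5 we prove Theorem \ref{alt}, and in Section 6 we prove Proposition \ref{example}.

The $2$-bridge knots in Section 7 of \cite{SS} have $2^{2g-1}$ minimal genus surfaces and diameter $2g-1$. We end the introduction by asking whether they are extremal.

\begin{qn}
Can a prime alternating knot of genus $g$ exceed either of these two numbers?
\end{qn}

\section{A description of the exterior}

Let $D$ be a connected homogeneous diagram. The surface $\Sigma$ has a disc for each Seifert circle and a band for each crossing, and we describe curves on $\Sigma$ by edge paths in $\Gamma$. Two closed curves, not necessarily simple, {\em intersect essentially} if they have lifts to the universal cover with linked ends. Two connected essential subsurfaces {\em overlap} if they contain curves that intersect essentially. This holds exactly when they cannot be isotoped apart. Indeed, if they do not overlap then one can be isotoped off the boundary of the other, after which they are disjoint or one is a boundary parallel annulus in the other.

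The Seifert circles divide the sphere into regions. Call these {\em odd} and {\em even}, so that the two sides of each circle differ in parity. Each block of $\Gamma$ lies in one region, and so blocks, families and atoms have a parity. The crossings of one region, with the circles bounding it, form a special diagram. Its Seifert graph is planar and bipartite. Of the two faces beside a crossing $e$, let $f_+(e)$ be the one facing the positive side of the band and $f_-(e)$ the other. Thus $f_+(e)$ lies between the outgoing strands if $e$ is a positive crossing, and between the incoming strands if $e$ is negative.

Let $\omega$ be a family, joining circles $u$ and $v$. For $\omega$, the word {\em ahead} refers to the orientation of $u$ and $v$ if $\omega$ is positive, and to the opposite orientation if $\omega$ is negative. Index the crossings of $\omega$ cyclically, so that $e_{a+1}$ is the next one ahead of $e_a$. The order is the same on $u$ as on $v$. The open arc from $e_a$ ahead to $e_{a+1}$, on either circle, is the {\em $a$-th gap}.

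The discs of $u$ and $v$ and the bands of $\omega$ form the fibre surface of a $(2,|\omega|)$ torus link. Let $\varphi_\omega$ be its monodromy, extended over $\Sigma$ by the identity. Our convention is that the positive push-off of a path is homotopic, in the complement of the fibre, to the negative push-off of its image. A path entering the fibre in the $a$-th gap and leaving in the $b$-th gap is transformed by
\begin{equation}\label{mono}
e_{a_1}\cdots e_{a_l}\ \longmapsto\ e_{a+1}\,e_{a_1+1}\cdots e_{a_l+1}\,e_{b+1}\qquad(l\geq0),
\end{equation}
and a closed path within the fibre just has its indices shifted. To see this, note that the faces of $\omega$ cut the complement into two balls, and that the two push-offs pass through the same sequence of faces because $f_+(e_a)=f_-(e_{a+1})$.

By planarity, two families on the same side of a circle each lie in a single gap of the other. Monodromies of the same parity therefore commute. Let $\varphi_1$ and $\varphi_2$ be the products over the odd and the even families respectively, and put $\varphi=\varphi_2\varphi_1$.

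The atoms are found by repeatedly splitting $\overline\Gamma$, first at cut vertices and then along edges whose two ends separate; see \cite{Le}. From this process one sees the following. Each atom lies in a block, and a block with no atom is a single family. Two atoms share at most an edge, and the incidence graph of atoms and families is a forest. Each component of the complement of an atom in its block is attached along the two ends of one edge of the atom.

If $\omega$ is an edge of an atom $A$, then the rest of $A$ is connected and so lies in a single gap of $\omega$, say the $a$-th. Select the crossing $e_a$. The {\em support} of $A$ is the union of the discs of its vertices and the selected bands, one for each of its edges. Number the odd atoms $A_1,\ldots,A_m$ and the even atoms $A_{m+1},\ldots,A_n$, subject to one condition. If two atoms share a family and lie in the same gap, the one met first on going ahead through that gap has the smaller index. This is possible because the incidence graph is a forest. Let $P_i$ be the support of $A_i$, and define
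$$Q_i=P_i\quad(i\leq m),\qquad Q_i=\varphi_1^{-1}(P_i)\quad(i>m).$$

For an oriented surface $S\subset\mathbb{S}^3$, let $M(S)$ be its complementary sutured manifold. We view it as a cobordism from the positive push-off $S^+$, its {\em bottom}, to the negative push-off $S^-$, its {\em top}. If $S\subset\Sigma$, we {\em extend} $M(S)$ to a cobordism from $\Sigma$ to $\Sigma$ by attaching $(\Sigma-S)\times I$. Extensions from subsurfaces that do not overlap can be stacked in either order with the same result. Write $G_i=M(P_i)$, and let $N_i$ be its extension.

Span each Seifert circle by a disc above or below the sphere, so that the adjacent odd region lies on the positive side of the disc. This fixes $\Sigma$ in $\mathbb{S}^3$.

\begin{prop}\label{stack}
The cobordism $M(\Sigma)$ is obtained by stacking, from bottom to top, $N_1,\ldots,N_m$, the mapping cylinder of $\varphi_1$, then $N_{m+1},\ldots,N_n$, and the mapping cylinder of $\varphi_2$.
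\end{prop}

\pf We use an observation of Gabai \cite{G}. Let $S$ be a Murasugi sum of $S_1$ and $S_2$ along a disc $\Delta$, with $S_1$ on the positive side of $\Delta$. The other disc $\Delta'$ of the summing sphere cuts $M(S)$ into $M(S_1)$ and $M(S_2)$. The surface $(S_1-\Delta)^-\cup\Delta'\cup(S_2-\Delta)^+$ therefore exhibits $M(S)$ as the extension of $M(S_1)$ with the extension of $M(S_2)$ stacked on top.

The surface $\Sigma$ is an iterated Murasugi sum of the surfaces of the regions. Each odd region comes beneath the adjacent even ones, and non-adjacent regions commute. Different blocks in one region also commute. So it suffices to show that the cobordism of one block consists of its $N_i$, in order, followed by the monodromies of its families. We induct on the size of the block, the case of a single family being the definition of $\varphi_\omega$.

Let $A_i$ be the atom of least index in the block. Let $e$ be a crossing of $P_i$, belonging to a family $\omega$ that joins $u$ to $v$. Let $\Gamma_e$ consist of $\omega$ and all those components of the block minus $\{u,v\}$ that miss $A_i$, joined to $u$ and $v$ as before. Every component of the block minus $\{u,v\}$ meets an atom containing $\omega$, so the component meeting $A_i$ is the first thing ahead of $e$. Hence there is a simple closed curve running along $e$, through the discs of $u$ and $v$, and back through a face, which has $\Gamma_e-e$ on the side of $f_-(e)$ and the rest of the block on the side of $f_+(e)$.

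The two discs and the band $e$ form a disc $\Delta$. A quarter turn of the two discs puts $\Delta$ in the vertical sphere over this curve, with its positive side towards $f_+(e)$. We thus have a Murasugi sum in which $\Gamma_e$ goes on top. Splitting off $\Gamma_e$ for each crossing $e$ of $P_i$ in turn leaves $P_i$. The cobordism of the block is therefore $N_i$, followed by the cobordisms of the graphs $\Gamma_e$. These commute with one another, by planarity. Each $\Gamma_e$ is a smaller block, and its atoms keep their supports and their order. The induction is complete. \done

\section{The complement of an atom}

Fix an atom $A$, with support $P$, and write $G=M(P)$. We regard $A$ as a planar bipartite graph with one crossing for each edge. Its faces are bounded by embedded cycles of length at least $4$. The definition of an atom gives the following property.

\begin{itemize}
\item[($\dagger$)] If an arc through a face joins the ends of an edge $e$, then one side of the closed curve it forms with $e$ contains no vertex. In particular, the face borders $e$.
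\end{itemize}

Call a vertex {\em black} if the positive side of its disc faces up, and {\em white} otherwise. Call $e$ a {\em plus edge} of the face $f_+(e)$ and a {\em minus edge} of $f_-(e)$. Plus and minus edges alternate around each face.

The faces are discs cutting $G$ into an upper and a lower ball. The boundary of a face runs over $P^+$ along its plus edges and over $P^-$ along its minus edges, crossing a suture at each vertex. The upper ball meets $P^+$ in one disc for each black vertex, and meets $P^-$ in one disc for each white vertex. For the lower ball the colours are exchanged.

\begin{lem}\label{hom}
The groups $H_1(G,P^\pm)$ are finite and non-trivial, and $H_2(G,P^\pm)=0$.
\end{lem}

\pf The group $H_1(G)$ consists of the integer combinations of faces with coefficient sum zero. The positive push-off of $\partial f$ represents $\pm\sum(f-f_+(e))$, summed over the minus edges of $f$. So $H_1(P^+)\to H_1(G)$ is given by the reduced Laplacian of the digraph on the faces that has an arrow from $f_-(e)$ to $f_+(e)$ for each $e$. By the matrix-tree theorem, its determinant counts the spanning trees directed towards a root.

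The digraph is connected and Eulerian, so there is such a tree. It has no loops and all its out-degrees are at least $2$, so redirecting a leaf gives a second tree. The determinant is thus at least $2$. The same argument applies to $P^-$. \done

The next lemma is the flype-free case of the theorem of \cite{HS,B2}. We use the same normal form as \cite{B2}, but give a direct proof.

\begin{lem}\label{horiz}
Let $T\subset G$ be an incompressible surface without closed components, bounded by the cores of the sutures, with $\chi(T)\geq\chi(P)$. Then, $T$ is parallel to $P^+$ or to $P^-$.
\end{lem}

\pf Let $A$ have $\nu$ vertices and $\epsilon$ edges. Isotope $T$ to meet the faces only in arcs, which we call {\em chords}. In each face the chords pair off the vertices, so there are $\epsilon$ chords in all. They cut the faces into polygonal {\em pieces}, whose sides are alternately edges and chords. By parity, each piece has only plus edges or only minus edges, and we name it accordingly.

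Give a piece with $2k$ sides the weight $k-1$, and let $r_\pm$ be the total weight of the plus or minus pieces. The pieces in a face with $2k$ edges have total weight $k-1$, so Euler's formula gives $r_++r_-=\nu-2$.

Declare two vertices of the same colour equivalent if they lie on a common plus piece, and let $b_+$ and $w_+$ count the resulting classes of black and of white vertices. Define $b_-$ and $w_-$ in the same way from the minus pieces. The surface $T$ divides the boundary of the upper ball into $b_++w_-$ regions, and that of the lower ball into $w_++b_-$ regions. Put $\delta_\pm=\nu-r_\pm-b_\pm-w_\pm$. Then $T$ meets the two spheres in $\nu-\delta_+-\delta_-$ curves altogether, and so
$$\chi(T)\leq\nu-\epsilon-\delta_+-\delta_-=\chi(P)-\delta_+-\delta_-,$$
with equality only if $T$ meets both balls in discs. If all the plus pieces are bigons, then the curves run parallel to $P^+$ and $\delta_+=\delta_-=0$, so $T$ is parallel to $P^+$. The same goes for the minus pieces and $P^-$. The following claim therefore finishes the proof.

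\claim{If there are pieces of both kinds that are not bigons, then $\delta_+>0$ and $\delta_->0$.}

\pf By symmetry we need only consider $\delta_+$. The plus pieces other than bigons are closed polygons in the sphere, meeting only at vertices. Let $X$ be a component of their union, with $\nu_X$ vertices, weight $r$, and $b$ black and $w$ white classes. As $\delta_+$ is the sum of the numbers $\delta=\nu_X-r-b-w$ over all such $X$, we show that $\delta>0$.

Call the components of the complement of $X$ {\em holes}. The boundary of a hole alternates between edges and chords, and has some length $2\ell$. Every side of every polygon borders exactly one hole, and Euler's formula gives $\sum(\ell-1)=\nu_X-r-2$. Hence
$$\delta=\sum(\ell-1)+2-b-w.$$

Group the polygons of $X$ into {\em clusters}, putting two in the same cluster whenever they border a common hole with $\ell=1$. Suppose there are $s$ clusters. Each cluster lies in one black class and one white class. The graph with the classes as vertices and the clusters as edges is connected, so $b+w\leq s+1$.

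Call a side {\em free} if it borders a hole with $\ell\geq2$. A cluster has as many free edges as free chords. Together with its holes having $\ell=1$, it forms a mod $2$ chain bounded by its free sides. If it has no free sides, this chain is the whole sphere. By ($\dagger$) every hole is then a single piece, and all the minus pieces are bigons, contrary to assumption. If it has exactly two free sides, these are an edge and a chord with the same ends, and the chain is one of the two discs they bound. By ($\dagger$) the other disc is a bigon piece, and so the two sides are not free after all.

Every cluster therefore has at least four free sides. Since $\ell-1\geq 2\ell/4$ when $\ell\geq2$, we find $\sum(\ell-1)\geq s$, and so $\delta\geq1$. \done

A {\em product disc} in $G$ is a properly embedded disc whose boundary crosses the sutures twice. A {\em product annulus} is an incompressible annulus with one boundary component in $P^+$ and the other in $P^-$.

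\begin{lem}\label{prod}
Every product disc or product annulus $\Pi$ in $G$ is parallel into a suture.
\end{lem}

\pf If $A$ is a cycle, then $G$ is a solid torus whose two sutures each wind at least twice around it, and the statement is clear. Suppose $A$ is not a cycle, and isotope $\Pi$ to meet the faces minimally. The disc of $P^+$ or $P^-$ at a vertex meets each face in at most one arc. So the usual innermost circle and outermost arc arguments show that $\Pi$ meets the faces only in arcs running from $P^+$ to $P^-$.

Each component of $\Pi$ cut along these arcs lies in a ball. It runs over the disc of $P^+$ at some vertex $u$, and over the disc of $P^-$ at some vertex $u'$ of the other colour. If it lies between two arcs, then these are in distinct faces, each containing $u$ and $u'$. In such a face $f$, the arc joins the plus edge $uu_1$ at $u$ to the minus edge $u'u_1'$ at $u'$. The next component has the pair $u_1,u_1'$.

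Suppose $u$ and $u'$ are adjacent. By ($\dagger$), the faces met by this component border the edge $uu'$. Its arcs cut off corners, it is parallel to the strand of suture passing the edge $uu'$, and the next pair is again adjacent. So if one pair is adjacent then all are, and $\Pi$ is parallel into a suture. This covers product discs, since a component that meets a suture has an adjacent pair.

It remains to exclude an annulus with no adjacent pair. Since plus and minus edges alternate, $u_1$ and $u_1'$ are obtained from $u$ and $u'$ by one step in the same direction around $f$. The two pairs are therefore linked in $\partial f$. The face met before $f$ contains the first pair, and the face met after $f$ contains the second, so by planarity these are one face $f'$. By ($\dagger$), $f'$ borders the edge $uu_1$. Thus $\Pi$ alternates between $f$ and $f'$, and every edge of the reduced closed path $\Pi\cap P^+$ borders both. Every vertex of this path then has valence $2$, so $A$ is a cycle. This is a contradiction. \done

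\section{Proof of Theorem \ref{main}}

Let $\wE$ be the infinite cyclic cover of $E$ given by linking number with $L$, and let $\tau$ be the upward generator of its deck group. The manifold $\wE$ is irreducible. As $L$ is hyperbolic, a subgroup $\Z^2$ of $\pi_1(E)$ contains a non-trivial power of a meridian, and so $\pi_1(\wE)$ has no such subgroup. Hence every torus in $\wE$ that contains an essential loop bounds a solid torus.

We shall use two results of Waldhausen \cite{W}. An incompressible surface in a product $S\times I$, bounded by $\partial S\times\{1/2\}$, is isotopic to a level if it has no closed components (Proposition 3.1). Properly homotopic incompressible Seifert surfaces are isotopic (Corollary 5.5).

Put $Q_{i+kn}=\varphi^{-k}(Q_i)$ for $k\in\Z$, and push these subsurfaces into the interior of $\Sigma$. By Proposition \ref{stack}, $\wE$ is obtained from $B=\Sigma\times\R$ by replacing a thin neighbourhood of each $Q_r\times\{r\}$ with a copy $G_r$ of $G_i$, where $r=i+kn$. We call the $G_r$ the {\em guts}, and note that $\tau(G_r)=G_{r+n}$. The surfaces $F_r=\Sigma\times\{r+\frac12\}$ project to disjoint Seifert surfaces. The {\em slab} $N_r$ between $F_{r-1}$ and $F_r$ is a copy of $N_i$, in which $G_r$ is $G_i$ less a boundary collar.

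A {\em wall} is a compact properly embedded surface $T\subset\wE$ that meets each annulus of $\partial\wE$ in one core curve, and that divides $\wE$ into a side $T^\downarrow$ containing the lower end and a side $T^\uparrow$ containing the upper end. It is {\em taut} if it is connected and $\chi(T)=\chi(\Sigma)$.

\begin{lem}\label{wall}
A wall has exactly one component with boundary, and this component has Euler characteristic at most $\chi(\Sigma)$. A taut wall is incompressible, and two disjoint essential simple loops on it that are homotopic in $\wE$ are parallel on it.
\end{lem}

\pf By Lemma \ref{hom}, the inclusion $(F_0,\partial F_0)\to(\wE,\partial\wE)$ is an isomorphism on rational homology. So the only relation among the boundary curves is that their sum vanishes, and just one component of a wall has boundary.

Let $S$ be any compact, connected and oriented surface mapped into $\wE$, with one boundary curve going to the core of each boundary annulus. It represents a generator of $H_2(\wE,\partial\wE;\Q)$. Evaluated on this generator, the cup product of $H^1(\wE;\Q)$ with $H^1(\wE,\partial\wE;\Q)$ is non-degenerate, as it is for $F_0$. Hence
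\begin{equation}\label{onto}
H_1(S;\Q)\to H_1(\wE;\Q)\quad\text{is onto.}
\end{equation}
This gives $\chi(S)\leq\chi(\Sigma)$. It follows that a taut wall $T$ is incompressible, and that for $T$ the map (\ref{onto}) is an isomorphism.

The two given loops are thus homologous on $T$. If they are not null-homologous, they cobound a subsurface $W$ in the interior of $T$. Replace $W$ by the homotopy, and (\ref{onto}) forces $W$ to be an annulus. Otherwise they bound subsurfaces $W$ and $W'$ in the interior of $T$, labelled so that $W\not\subset W'$. Replace $W$ by the union of the homotopy and $W'$. By (\ref{onto}), $H_1(T-W)$ and $H_1(W')$ together span $H_1(T;\Q)$. So $W'\subset W$ and their genera agree, which makes the loops parallel. \done

In particular $\Sigma$ has minimal genus, and minimal genus Seifert surfaces lift to taut walls. The lemma also holds in $B$, where every taut wall is therefore isotopic to a level.

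For transverse walls $T$ and $F$ with disjoint boundaries, let $T\wedge F$ and $T\vee F$ be the walls whose lower sides are $T^\downarrow\cap F^\downarrow$ and $T^\downarrow\cup F^\downarrow$. A {\em blister} is a solid torus, with interior disjoint from $T\cup F$, through which an annulus of $T$ is parallel to an annulus of $F$ having the same boundary.

\begin{lem}\label{exch}
Suppose that $T$ and $F$ are taut, that they intersect only in essential loops, and that there is no blister. Then, $T\wedge F$ and $T\vee F$ are taut.
\end{lem}

\pf The Euler characteristics of the two walls sum to $2\chi(\Sigma)$, and neither has a sphere component. By Lemma \ref{wall}, their components with boundary are taut and all other components are tori. Suppose there is such a torus $\Theta$. It is a union of annuli from $T$ and from $F$. Let $c_1,\ldots,c_h$ be all the loops of $T\cap F$ homotopic in $\wE$ to the cores of these annuli, so that $h\geq2$. By Lemma \ref{wall}, they lie in annuli $H\subset T$ and $H'\subset F$ that contain no other loop of $T\cap F$.

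A regular neighbourhood $Y$ of $H\cup H'$, in which both annuli are properly embedded, is fibred by essential circles. Each torus of $\partial Y$ bounds a solid torus. As $\wE$ is not compact, exactly one of these solid tori contains $Y$. Call it $V$. The fibration extends over the others, so $V$ is Seifert fibred over a disc with at most one cone point. Each component of $T-H$ or $F-H'$ meets $\partial\wE$ or has non-cyclic fundamental group, and so lies outside $V$.

The annuli $H$ and $H'$ project to two arcs crossing $h$ times in the disc. There is no blister, so every bigon between the arcs contains the cone point. If $h\geq3$, there is an innermost bigon on each side of the first arc. Hence $h=2$, and $\Theta$ is the union of the two annuli between $c_1$ and $c_2$.

Say $\Theta\subset T\wedge F$, the other case being symmetric. The loops $c_1$ and $c_2$ also lie on $T\vee F$. There, none of the adjacent parts of $T$ or $F$ is an annulus between two loops of $T\cap F$. So $c_1$ and $c_2$ lie on the taut component of $T\vee F$ and are not parallel on it. This contradicts Lemma \ref{wall}. \done

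\begin{lem}\label{off}
Every taut wall $T$ is isotopic to one disjoint from the guts.
\end{lem}

\pf Isotope $T$ to be transverse to the surfaces $F_r$, with boundary disjoint from theirs, and to meet their union in as few loops as possible. All these loops are essential. There is no blister between $T$ and any $F_r$, for pushing $T$ across it would remove two loops and create none.

Fix $r$, and put $T_r=(T\vee F_{r-1})\wedge F_r$. This wall lies in $N_r$ and contains $T\cap N_r$. Its lower side is $F_{r-1}^\downarrow\cup(T\wedge F_r)^\downarrow$ and its upper side is $F_r^\uparrow\cup(T\vee F_{r-1})^\uparrow$. By Lemma \ref{exch} both sides are connected. Closed surfaces separate in $\wE$, so $T_r$ is connected. Moreover,
$$\chi(T_r)=\chi(T\vee F_{r-1})+\chi(F_r)-\chi(T\vee F_r)=\chi(\Sigma),$$
and so $T_r$ is taut.

Identify $N_r$ with $N_i$. It is the union of $G_i$ and $(\Sigma-P_i)\times I$ along a system $\mathcal D$ of product discs. Pushed into the interior of $N_r$, the surface $T_r$ can be isotoped to meet each disc of $\mathcal D$ in a single arc. It then meets the product in a level, and meets $G_i$ in a surface to which Lemma \ref{horiz} applies. Thus $T_r$ is parallel to $F_r$ or to $F_{r-1}$. By symmetry, suppose it is parallel to $F_r$.

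Push $T_r$ slightly off $F_r$, leaving the subsurface $Z=T_r\cap F_{r-1}$ in place. The region $C$ between $T_r$ and $F_r$ is a product $T_r\times I$, and it contains $T\cap N_r$. The frontier of $Z\times I\subset C$ consists of incompressible annuli running from $F_{r-1}$ to $F_r$. After an isotopy of $N_r$, these annuli meet $\mathcal D$ only in arcs from bottom to top, and so meet $G_i$ in product discs and product annuli. By Lemma \ref{prod}, a further isotopy moves them into a collar of the sutures and off $G_r$.

By Lemma \ref{hom}, the map $H_1(G_r)\to H_1(N_r,F_{r-1})$ is non-zero, so $G_r$ does not lie in $Z\times I$. The two are therefore disjoint. Now $C$ can be shrunk into a small neighbourhood of $F_r\cup(Z\times I)$, and so off $G_r$.

Reversing these isotopies, we see that $G_r$ can be isotoped off $T$ within the interior of $N_r$. The slabs have disjoint interiors and only finitely many meet $T$, so the lemma follows by isotopy extension. \done

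A {\em cut} is a set $J\subset\Z$ that contains all sufficiently negative integers and no sufficiently positive ones, and has the following property: if $r<s$, if $Q_r$ overlaps $Q_s$, and if $s\in J$, then $r\in J$. For a taut wall $T$ disjoint from the guts, put $J(T)=\{r:G_r\subset T^\downarrow\}$.

\begin{lem}\label{cut}
The set $J(T)$ is a cut.
\end{lem}

\pf Suppose that $r<s$, that $G_r\subset T^\uparrow$ and $G_s\subset T^\downarrow$, and that $\alpha\subset Q_r$ and $\beta\subset Q_s$ intersect essentially. View $T$ in $B$, where it is isotopic to a level. Then $\beta\times\{s\}$ can be homotoped within $T^\downarrow$ into a level far below both $r$ and $T$.

Pass to the cover of $B$ whose fundamental group is generated by $\beta$. This homotopy, the vertical annulus beneath $\beta\times\{s\}$, and an annulus in the low level together form a $2$-cycle. Some lift of $\alpha\times\{r\}$ is a proper line meeting the vertical annulus algebraically once. It misses the rest of the cycle, since $\alpha\times\{r\}\subset T^\uparrow$. This is impossible, for the cover has trivial second homology. \done

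If the supports of two consecutive guts do not overlap, we may isotope the supports apart and stack the two slabs in the opposite order. Leaving the guts where they are, this amounts to replacing the wall between them with one that passes beneath the lower gut and above the upper. We call this a {\em swap}. The new slabs have the same form as the old, and guts with overlapping supports never change their order.

\begin{lem}\label{model}
For every cut $J$ there is a taut wall $F_J$, disjoint from the guts, with $J(F_J)=J$. The image of $H_1(G_r)$ in $H_1(\wE)$ lies in that of $H_1(F_J^\downarrow)$ if and only if $r\in J$, and lies in that of $H_1(F_J^\uparrow)$ if and only if $r\notin J$.
\end{lem}

\pf If a gut not indexed by $J$ lies immediately beneath one that is, then their supports do not overlap and we may swap them. After finitely many swaps the guts indexed by $J$ come first. Let $F_J$ be the wall immediately above them.

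Suppose $r\notin J$. Let $N$ be the slab now containing $G_r$ and let $F$ be its bottom, so that $F_J^\downarrow\subset F^\downarrow$. By Lemma \ref{hom}, $H_1(G_r)$ maps onto the non-trivial group $H_1(N,F)$. This group injects into $H_1(\wE,F^\downarrow)$, since each higher slab has trivial second homology relative to its bottom. So the image of $H_1(G_r)$ does not lie in that of $H_1(F_J^\downarrow)$. The case $r\in J$ is symmetric, and the remaining implications are clear. \done

\begin{lem}\label{uniq}
A taut wall $T$ disjoint from the guts is isotopic to $F_J$, where $J=J(T)$.
\end{lem}

\pf Isotope $T$ in the complement of the guts, keeping its boundary off that of $F_J$, to meet $F_J$ in as few loops as possible. The first homology of a ball, or of a blister between $T$ and $F_J$, is carried by $F_J$. By Lemma \ref{model}, neither can contain a gut. So all the loops are essential and there is no blister.

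By Lemma \ref{exch}, $T\wedge F_J$ is taut, and the guts beneath it are again those indexed by $J$. Push it down slightly. The region between it and $T$ contains no gut, so it may be viewed in $B$, where it is a product. The same holds for the region between it and $F_J$. \done

We can now prove the theorem. By the last four lemmas, every taut wall $T$ is isotopic to some $F_J$, and $J$ is the set of those $r$ for which the image of $H_1(G_r)$ lies in that of $H_1(T^\downarrow)$. We may thus write $J=J(T)$ for every taut wall. This cut depends only on the isotopy class of $T$, and it determines that class. Moreover, $J(T)\subset J(T')$ whenever $T^\downarrow\subset T'^\downarrow$.

Let $T$ be a lift of a minimal genus Seifert surface $S$. Since $\tau(T)$ lies above $T$, we have $J(T)\subset J(T)+n$. So there is a vector $x\in\Z^n$ with
$$J(T)=\{i+kn:\ 1\leq i\leq n,\ k<x_i\}.$$
Now $Q_{i+an}$ overlaps $Q_{j+bn}$ exactly when $\varphi^{b-a}(Q_i)$ overlaps $Q_j$. Hence a set of the above form is a cut exactly when $x_j-x_i\leq t_{ij}$ for all $i\neq j$. Call such a vector {\em admissible}.

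Changing the lift adds a multiple of $(1,\ldots,1)$ to $x$. Up to this, $x$ is an isotopy invariant of $S$. If two surfaces have the same invariant then they have isotopic lifts, so they are properly homotopic and hence isotopic. If $S$ and $S'$ are disjoint, then some lift of $S'$ lies between $T$ and $\tau(T)$, and its vector $y$ satisfies $y-x\in\{0,1\}^n$.

It remains to construct surfaces. Suppose that a $\tau$-invariant arrangement of slabs, obtained from the original by swaps, has a wall $T$ with vector $x$. Let $y$ be admissible with $y-x\in\{0,1\}^n$. Sort the $n$ guts between $T$ and $\tau(T)$ as in Lemma \ref{model}, performing each swap in all periods at once. We obtain a $\tau$-invariant arrangement containing $T$ and a wall with vector $y$. These two walls project to Seifert surfaces that are disjoint or equal.

Finally, let $z$ be any admissible vector, and add a constant to make its entries non-negative. As $t_{ij}\geq0$, the vectors with entries $\min(z_i,s)$ are admissible for $s=0,1,2,\ldots$. They lead from the vector $0$ of $F_0$ to $z$ by steps in $\{0,1\}^n$. So every admissible vector is realised, and any two that differ by an element of $\{0,1\}^n$ are realised disjointly. This completes the proof of Theorem \ref{main}.\\

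\noindent Proof of Corollary \ref{ball}: The hyperplanes $x_j-x_i\in\Z$ triangulate $\R^n/\R(1,\ldots,1)$. The result is a flag complex, whose vertices are the integer points and whose edges are as in Theorem \ref{main}; see \cite{LP}. The convex set defined by the inequalities $x_j-x_i\leq t_{ij}$ is a full subcomplex, and so is isomorphic to $\MS(L)$. It contains the $(n-1)$-simplex with vertices $(1,\ldots,1,0,\ldots,0)$. It is compact, because a hyperbolic link has only finitely many minimal genus Seifert surfaces (\cite{Th}, Corollary 8.8.6). If $n=0$, then $L$ is fibred by Proposition \ref{stack}. The second statement follows. \done

\noindent Proof of Corollary \ref{count}: We may assume $n\geq1$. Each atom contributes at least $1$ to the first Betti number of $\Gamma$, so $n\leq2g$. Normalise $x_1=0$. Each other coordinate changes by at most $1$ along an edge of $\MS(L)$, and the diameter is at most $6g-4$ by \cite{CS}. So each takes at most $6g-3$ values. \done

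\section{Proof of Theorem \ref{alt}}

In an alternating diagram, two crossings on the same side of a Seifert circle have the same sign, and two on opposite sides have opposite signs. We take the odd regions to be those with positive crossings.

A {\em turn} $(u;p,q)$ is a Seifert circle $u$ with an unordered pair of distinct crossings on it. Let $\omega$ be a family joining $u$ to $v$. For a crossing $p$ on $u$, write $p^*$ for the first crossing of $\omega$ strictly ahead of $p$, in the direction belonging to $\omega$. The {\em substitution} of $\omega$ leaves $(u;p,q)$ alone if $p^*=q^*$. Otherwise it replaces this turn with
$$(v;p^*,q^*),\qquad (u;p,p^*)\ \text{ if }p\notin\omega,\qquad (u;q,q^*)\ \text{ if }q\notin\omega.$$
It acts in the same way on turns at $v$, and leaves all other turns alone.

Let $P_i'$ be obtained from $P_i$ by replacing each of its crossings $e_a$ with the next crossing $e_{a+1}$ of the same family. Put $\varepsilon(i)=0$ for $i\leq m$ and $\varepsilon(i)=1$ for $i>m$. Define sets of turns $\mathcal U_i^s$, for $s\geq\varepsilon(i)$, as follows. The first two consist of all turns within $P_i$ and all turns within $P_i'$ respectively. After that, $\mathcal U_i^{s+1}$ is obtained from $\mathcal U_i^s$ by applying one after another the substitutions of all the positive families if $s$ is even, or of all the negative families if $s$ is odd.

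A turn {\em obstructs} $P_j$ if one of its crossings belongs to $P_j$, or if its two crossings separate two crossings of $P_j$ on its circle.

\begin{prop}\label{rule}
The number $t_{ij}$ is the least $k$, with $k\geq0$ if $i<j$ and $k\geq1$ if $i>j$, for which some turn in $\mathcal U_i^{2k+\varepsilon(j)}$ obstructs $P_j$.
\end{prop}

\pf Define subsurfaces $W^s$ by putting $W^{\varepsilon(i)}=P_i$, and obtaining $W^{s+1}$ from $W^s$ by applying $\varphi_1$ if $s$ is even and $\varphi_2$ if $s$ is odd. Then $\varphi^k(Q_i)$ overlaps $Q_j$ exactly when $W^{2k+\varepsilon(j)}$ overlaps $P_j$. At each of its circles, the rest of $P_i$ lies in a single gap of any family of the same parity. So (\ref{mono}) gives $W^{\varepsilon(i)+1}=P_i'$.

Call a turn {\em illegal} if one of its crossings is the crossing $e_a$ of a family with at least two members, and the other lies in the $a$-th gap of that family. All turns within $P_i'$ are legal.

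\claim{Suppose that a reduced closed path $\gamma$ makes only legal turns. Then, the turns of the reduced path representing $\varphi_\omega(\gamma)$ are obtained from those of $\gamma$ by the substitution of $\omega$, and they are legal.}

\pf We may assume $|\omega|\geq2$. In (\ref{mono}), legality gives $a\neq a_1$ and $b\neq a_l$ when $l\geq1$. So the only cancellation occurs when $l=0$ and $a=b$, and that part of the path is then unchanged. This proves the first assertion.

A turn between two crossings of $\omega$ is legal. Consider a new turn $(u;p,p^*)$ arising from $(u;p,q)$. Let $K$ be the gap of $\omega$ containing $p$, and note that $q\notin K$. Since $K$ is the gap behind $p^*$, the turn is legal with respect to $p^*$. Let $\omega'$ be the family of $p$, assumed to have at least two members, and let $K'$ be the gap of $\omega'$ immediately ahead of $p$. We know that $q\notin K'$, and must show that $p^*\notin K'$.

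If $\omega$ and $\omega'$ lie on the same side of $u$, then $\omega'\subset K$. The arc $u-K$ then lies in one gap of $\omega'$, and it contains both $q$ and $p^*$. If they lie on opposite sides, then their directions are opposite. Leaving $p$ in the direction of $\omega'$, we traverse the whole of $u-K$ by the time we reach $p^*$. In both cases, $p^*\in K'$ would imply $q\in K'$. \done

Every turn within an atom is made by a cycle of that atom. So, by the claim, $\mathcal U_i^s$ is the set of turns made by the reduced closed paths representing curves in $W^s$. These turns are legal for $s>\varepsilon(i)$.

If none of them obstructs $P_j$, then all these paths can be homotoped off $P_j$, and $W^s$ does not overlap $P_j$. For the converse, suppose that such a path $\gamma$ makes an obstructing turn. If neither crossing of the turn belongs to $P_j$, then $\gamma$ intersects essentially a cycle of $P_j$ through the two separated crossings, since suitable lifts cross at a single vertex.

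So suppose that $\gamma$ passes over a crossing $p$ of $P_j$, and let $\gamma'$ be a cycle of $P_j$ through $p$. We use the following test. Go ahead from $p$ around each of its two circles. If the crossings to which $\gamma$ and $\gamma'$ turn are distinct, and are met in the same order on both circles, then the two paths exchange sides along the band $p$, and so intersect essentially. There are three cases.\\

\noindent\textsc{Case} I. \textit{$s=\varepsilon(i)$.} Then $P_i$ and $P_j$ share $p$. On both circles we meet the atom of smaller index first, and the test applies.\\

\noindent\textsc{Case} II. \textit{$s>\varepsilon(i)$, and the family of $p$ has at least two members.} On both circles $\gamma'$ turns into the gap immediately ahead of $p$. By legality $\gamma$ does not, and the test applies.\\

\noindent\textsc{Case} III. \textit{$s>\varepsilon(i)$, and $p$ is alone in its family.} No substitution introduces or removes such a crossing. So $p$ belongs to $P_i$, and the rule returns the least permitted value of $k$. We check that $t_{ij}$ takes this value. For $i<j$ this is Case I. For $i>j$, take a cycle of $P_i'$ through $p$. On each circle it turns to a crossing $q$ lying beyond those of $P_j$, as seen going ahead from $p$. The substitution of a family of the opposite sign either keeps $q$ or replaces it with a crossing between $q$ and $p$, which is still beyond those of $P_j$. By the test $W^{\varepsilon(i)+2}$ overlaps $P_j$, and so $t_{ij}=1$. \done

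The substitutions act on turns one at a time. So $t_{ij}$ is found by a shortest path search in a directed graph whose vertices are the pairs consisting of a turn and a parity of $s$. For a diagram with $c$ crossings this graph has $O(c^2)$ vertices, and its edges can be listed in polynomial time. This completes the proof of Theorem \ref{alt}.

\section{A genus 1 link}

In this section we prove Proposition \ref{example}. Begin with the Borromean rings, drawn as the closure of the braid $(\sigma_1\sigma_2^{-1})^3$. Label the crossings $0,1,\ldots,5$ in order along the middle Seifert circle $u$, so that those with even labels are positive. Replace each of the crossings $0$ and $3$ with three crossings of the same sign, so that its edge in $\Gamma$ becomes a path of length $3$. Keep the labels $0$ and $3$ for the new crossings on $u$.

The result is a prime reduced alternating diagram with $10$ crossings and $7$ Seifert circles. Its link $L$ has three components and genus $1$, and is hyperbolic by \cite{M}. There are two families with more than one member, $\{2,4\}$ and $\{1,5\}$. There are two atoms, each a $4$-cycle. At $u$, the surfaces $P_1$, $P_1'$, $P_2$ and $P_2'$ make the turns $\{0,4\}$, $\{0,2\}$, $\{3,5\}$ and $\{3,1\}$ respectively.

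The turn $\{0,2\}$ does not obstruct $P_2$. The substitution of $\{1,5\}$ produces from it the turn $\{0,5\}$, and the crossing $5$ survives the positive substitutions. Hence $t_{12}=1$. Similarly, the turn $\{3,1\}$ does not obstruct $P_1$. The substitution of $\{2,4\}$ produces from it the turn $\{3,4\}$, and the crossing $4$ survives the negative substitutions. Hence $t_{21}=2$.

By Theorem \ref{main}, $\MS(L)$ is the path with vertices $x_2-x_1=-2,-1,0,1$. Spanning $u$ above or below the sphere gives only the two middle vertices. This completes the proof of Proposition \ref{example}.

\end{document}
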